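\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\DS}{\Delta_{\mathbb S}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf b}
\newcommand{\ddt}{\frac{d}{dt}}

\title{On the Lyapunov functionals of the multi-species Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Junn\'e, Winter and Yolda\c{s} on the spatially homogeneous Landau equation for electrons colliding with infinitely heavy ions: a combination of the Fisher information, a spherical Fisher information and the entropy decreases in time, and solutions are global. The a priori estimate rests on one commutation identity, one inequality on the sphere and Hardy's inequality. It treats all $\gamma\in[-3,-2)$ at once, and removes the smallness condition previously required in the Coulomb case $\gamma=-3$. The same tools give their global existence theorem for finite masses and $\gamma\ge-\sqrt8$.
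\end{abstract}

\tableofcontents

\section{Introduction}

A spatially homogeneous plasma with $N$ species, of particle masses $m_i>0$, is described by probability densities $f_i(t,v)$, $v\in\R^3$, solving the multi-species Landau equation
\begin{equation}\label{eq:multi}
\partial_tf_i=\sum_{j=1}^NQ_{ij},\qquad
Q_{ij}(v)=\frac{c_{ij}}{m_i}\nabla_v\cdot\int A(v-w)\Big(\frac{\nabla_v}{m_i}-\frac{\nabla_w}{m_j}\Big)f_i(v)f_j(w)\,dw .
\end{equation}
Here $c_{ij}=c_{ji}>0$, $A(z)=|z|^{2+\gamma}\Pi_z^\perp$, and $\Pi_z^\perp$ is the orthogonal projection onto $z^\perp$. We consider very soft potentials, $-3\le\gamma<-2$. The total energy is conserved and the total entropy decreases. The known proofs of global regularity also use the Fisher information,
\[
I(f)=\int|\nabla\log f|^2f=4\int|\nabla\sqrt f|^2,\qquad \cI=\sum_{i=1}^N\frac{I(f_i)}{m_i}.
\]
If electrons collide with each other and with ions of infinite mass, their density solves
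\begin{equation}\label{eq:inf}
\partial_tf=Q+cLf,\qquad Lf=\nabla\cdot\big(|v|^{-1}\Pi_v^\perp\nabla f\big),
\end{equation}
where $c>0$ and $Q=Q(f,f)$ is the operator $Q_{11}$ with $m_1=c_{11}=1$. Junn\'e, Winter and Yolda\c{s} \cite{JWY} showed that $I$ can increase along \eqref{eq:inf} when $\gamma=-3$. Their main result replaces $I$ by
\begin{equation}\label{eq:Lambda}
\Lambda(f)=I(f)+aJ(f)+R\,H(f),\qquad
J(f)=\int\frac{|\Pi_v^\perp\nabla\log f|^2}{|v|}f,\qquad H(f)=\int f\log\frac f\cM ,
\end{equation}
where $\cM$ is the centred Maxwellian with the mass and energy of the initial datum. Our purpose is to give a simpler proof of that result, which also strengthens it.

\subsection{Summary of previous results}

For one species, Guillen and Silvestre \cite{GS} proved that $I$ decreases and that solutions do not blow up. They write the collision operator in terms of rotation fields and reduce the problem to a $\Gamma_2$ inequality on the sphere. The constant in that inequality is $2$ in general \cite{BE}. It is larger for even functions \cite{GS}, for which Ji \cite{Ji} obtained $5.5$. Data of infinite Fisher information are treated in \cite{DGGL}, among other works.

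For several species of finite mass, $\cI$ decreases if $\gamma\ge-\sqrt8$. This was found independently in \cite{JWY}, by lifting to $2N$ particles, and by Zhu \cite{Zhu}, by symmetrization and commutation with a mass-weighted Laplacian. Global existence in this range is \cite[Theorem 1.1]{JWY}. A conditional uniqueness theorem was later proved by Caja-Lopez \cite{CL}.

For \eqref{eq:inf}, the monotonicity of $\Lambda$ and global existence are \cite[Theorem 1.3]{JWY}. There $-3\le\gamma<-\sqrt8$ and $J(f^\circ)<\infty$, and for $\gamma=-3$ the datum $f^\circ$ must also satisfy
\begin{equation}\label{eq:small}
2+J(f^\circ)/I(f^\circ)^{3/2}+H(f^\circ)\le c/K
\end{equation}
with a large constant $K$. We know of no other proof, and of no result for $\gamma=-3$ without such a condition.

\subsection{Main results}

In both theorems the initial data are probability densities in $L^1_{2\ell}\cap L^2_\ell$ for some $\ell\ge7$. They then belong to $L\log L$. The spaces and the notion of solution are defined in Section~\ref{sec:prelim}.

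\begin{theorem}[Finite masses]\label{thm:finite}
Let $-\sqrt8\le\gamma<-2$. Then \eqref{eq:multi} has a unique global strong solution. It is smooth on $(0,\infty)\times\R^3$, and $\cI$ is finite and non-increasing on $(0,\infty)$.
\end{theorem}

This is \cite[Theorem 1.1]{JWY}. We obtain it on the way to the main theorem.

\begin{theorem}[One infinite mass]\label{thm:main}
Let $-3\le\gamma<-2$ and $c>0$. Then \eqref{eq:inf} has a unique global strong solution, which is smooth for $t>0$, $v\ne0$. For every sufficiently small $a>0$ and $R=4/a^2$, the function $t\mapsto\Lambda(f(t))\in[0,\infty]$ is non-increasing on $[0,\infty)$ and finite for $t>0$. In particular $I(f(t))$ is bounded on $[s,\infty)$ for each $s>0$, and on $[0,\infty)$ if $I(f^\circ)$ and $J(f^\circ)$ are finite.
\end{theorem}

This contains \cite[Theorem 1.3]{JWY}, whose bound on $I$ up to $t=0$ presupposes $I(f^\circ)<\infty$. Condition \eqref{eq:small} is not needed.

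The proof runs as follows. Let $J'$ be the first variation of $J$ at $f$, and let
\[
U(f)=\sup_v\int|v-w|^{2+\gamma}f(w)\,dw .
\]
We show that $Q$ dissipates $I$ at least at the rate $\frac1{24U}\int Q^2/f$, and that $L$ dissipates $J$ at least at the rate $\frac16\int f(J')^2$. The troublesome term in $\ddt\Lambda$ is $\int J'Q$. It is thus the mixed term of a quadratic form in two variables, and it never has to be expanded. The form has a sign if $36aU\le c$. Since the entropy excludes concentration, $U=o(\sqrt I)$, and this condition propagates in time for small $a$.

The functional $\Lambda$, the plan of absorbing the mixed term into two dissipations at the cost of $U$, and the closing continuity argument come from \cite{JWY}. Here a single identity (Lemma~\ref{lem:comm}) replaces the lifting, the polar decompositions of Hessians, Bochner's formula and the separate computations of each dissipation. A single inequality (Lemma~\ref{lem:sphere}) replaces the quoted $\Gamma_2$ bounds and the four auxiliary estimates. No case distinction in $\gamma$ and no rescaling are needed. Lemma~\ref{lem:comm} is a shorter and more general form of Zhu's computation \cite{Zhu}, and Proposition~\ref{prop:finite} is due to \cite{JWY,Zhu}. Gaining a small constant from the entropy at critical scaling is a familiar device, used for $\gamma=-2$ in \cite{Wu}.

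\subsection{Preliminaries and structure of the paper}\label{sec:prelim}

We write $\jv=(1+|v|^2)^{1/2}$, $\|g\|_{L^1_p}=\int|g|\jv^p$ and $\|g\|_p^2=\|g\|^2_{L^2_p}=\int g^2\jv^p$. A \emph{strong solution} on $[0,T]$ is a weakly continuous curve of probability densities with bounded energy which solves the equation in distributions, with $f\in L^\infty(0,T;L^2_\ell)$ and $\nabla f\in L^2(0,T;L^2_{\ell+\gamma})$. The local solutions of \cite{JWY} lie in this class. Hardy's inequality for $\sqrt f$ reads
\begin{equation}\label{eq:hardy}
\int|v-w|^{-2}f(w)\,dw\le I(f).
\end{equation}

Let $\Omega_k=(e_k\times v)\cdot\nabla$, $k=1,2,3$. We write $\Omega u$ for the vector $(\Omega_ku)$, $\Omega^2u$ for the matrix $(\Omega_j\Omega_ku)$, and $\DS=\sum_k\Omega_k^2$ for the Laplacian in the angular variable. The fields $\Omega_k$ are divergence free, annihilate radial functions, and commute with $\Delta$ and $\DS$. Moreover $|\Omega u|=|v||\Pi_v^\perp\nabla u|$, and $\nabla\cdot(\nu|v|^2\Pi_v^\perp\nabla u)=\nu\DS u$ for radial $\nu$.

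\begin{lemma}[Inequalities on the sphere]\label{lem:sphere}
Let $F=e^u$ be smooth on $\mathbb S^2$, and set $\Gamma=\int|\Omega^2u|^2F$ and $K=\int|\Omega u|^2F$. Then $\Gamma\ge2K$, and $\Gamma\ge5K$ if $F$ is even. Moreover,
\[
16\int(\DS\sqrt F)^2\le6\Gamma,\qquad\int\frac{(\DS F)^2}F\le6\Gamma .
\]
\end{lemma}

All computations are done with smooth kernels. For $0\le\eps\le1$ put
\begin{gather*}
\nu(z)=(|z|^2+\eps^2)^{\gamma/2},\qquad\lambda(v)=(|v|^2+\eps^2)^{-3/2},\\
A(z)=\nu|z|^2\Pi_z^\perp,\qquad L=\lambda\DS,\qquad J(f)=\int\lambda|\Omega\log f|^2f .
\end{gather*}
The original objects correspond to $\eps=0$. We write $J_\eps,\Lambda_\eps$ when the dependence matters, and leave $U$ unchanged. A density is \emph{regular} if it equals $e^{-\jv+\psi}$ with $\psi\in C_b^\infty$. A solution is regular if $\psi$, $\partial_t\psi$ and all their $v$-derivatives are bounded on bounded time intervals. In Sections~\ref{sec:finite} and~\ref{sec:inf} we take $\eps>0$ and regular solutions, so every integration by parts is legitimate.

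Sections~\ref{sec:finite} and~\ref{sec:inf}, with the proof of Lemma~\ref{lem:sphere} in Appendix~\ref{app:sphere}, contain the whole a priori estimate. Section~\ref{sec:wp} and Appendix~\ref{app:smooth} supply the Cauchy theory, which is only outlined in \cite{JWY}. No result of \cite{JWY} or \cite{Zhu} is used.

\section{The system with finite masses}\label{sec:finite}

\subsection{A commutation identity}

For smooth divergence-free vector fields $Y=(Y_1,\dots,Y_n)$ on $\R^d$, let $\Delta_Y=\sum_jY_j^2$. The functional $I_Y(F)=4\int|Y\sqrt F|^2$ has first variation
\begin{equation}\label{eq:variation}
I_Y'(F)=-4\,\Delta_Y\sqrt F\big/\sqrt F .
\end{equation}
Below, the fields have coefficients of polynomial growth, and $F$ is a regular density or a tensor product of two.

\begin{lemma}\label{lem:comm}
Let $X$ be a divergence-free field commuting with $\Delta_Y$, and let $\nu>0$ satisfy $X\nu=0$. Then, for $F=e^u$,
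\[
\int I_Y'(F)\,\nu X^2F=-2\int|Y(\sqrt\nu\,Xu)|^2F+2\int|Y\sqrt\nu|^2(Xu)^2F .
\]
\end{lemma}

\begin{proof}
Let $g=\sqrt F$ and $\xi=Xu$, so that $Xg=\frac12g\xi$. By commutation,
\[
X\Big(\frac{\Delta_Yg}g\Big)=\frac{g\Delta_Y(g\xi)-g\xi\Delta_Yg}{2g^2}=\frac1{2F}\sum_jY_j(FY_j\xi).
\]
Two integrations by parts give
\[
\int I_Y'(F)\,\nu X^2F=4\int\nu F\xi\,X\Big(\frac{\Delta_Yg}g\Big)=-2\int F\,Y(\nu\xi)\cdot Y\xi .
\]
Finally, $Y(\nu\xi)\cdot Y\xi=|Y(\sqrt\nu\,\xi)|^2-\xi^2|Y\sqrt\nu|^2$.
\end{proof}

\subsection{Dissipation of the weighted Fisher information}

For a pair $(i,j)$ let $F=e^u=f_i(v)f_j(w)$ and $\alpha_{ij}=1/m_i+1/m_j$. We use the variables $z=v-w$ and $z^*=(m_iv+m_jw)/(m_i+m_j)$, and let $\Omega$ act on $z$. Then
\[
\frac{\nabla_v}{m_i}-\frac{\nabla_w}{m_j}=\alpha_{ij}\nabla_z,\qquad
\frac{\Delta_v}{m_i}+\frac{\Delta_w}{m_j}=\Delta_Y\quad\text{for}\quad Y=\Big(\sqrt{\alpha_{ij}}\,\nabla_z,\frac{\nabla_{z^*}}{\sqrt{m_i+m_j}}\Big).
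\]
Since a divergence integrates to zero,
\begin{equation}\label{eq:marginal}
Q_{ij}(v)=c_{ij}\alpha_{ij}^2\int\nu\DS F\,dw,\qquad Q_{ji}(w)=c_{ij}\alpha_{ij}^2\int\nu\DS F\,dv .
\end{equation}
Testing $\nu\DS F$ against $m_i|v|^2+m_j|w|^2$, which $\Omega$ annihilates, and against $u$ shows that the total energy is conserved and that the total entropy decreases.

\begin{proposition}\label{prop:finite}
Along \eqref{eq:multi},
\begin{equation}\label{eq:dI}
\ddt\cI\le-\sum_{i,j}c_{ij}\alpha_{ij}^3\iint\frac\nu{|z|^2}\Big(|\Omega^2u|^2-\frac{\gamma^2}4|\Omega u|^2\Big)F .
\end{equation}
In particular, $\cI$ is non-increasing if $\gamma^2\le8$.
\end{proposition}

\begin{proof}
By \eqref{eq:variation}, $I'(f_i)(v)/m_i+I'(f_j)(w)/m_j=I_Y'(F)$. Hence \eqref{eq:marginal} gives
\[
\ddt\cI=\frac12\sum_{i,j}c_{ij}\alpha_{ij}^2\iint I_Y'(F)\,\nu\DS F .
\]
Apply Lemma~\ref{lem:comm} with $X=\Omega_k$ and sum over $k$. The bounds $|Yh|^2\ge\alpha_{ij}|z|^{-2}|\Omega h|^2$ and $|Y\sqrt\nu|^2\le\alpha_{ij}\frac{\gamma^2}4\nu|z|^{-2}$ yield \eqref{eq:dI}. The last claim is $\Gamma\ge2K$, applied on each sphere $|z|=r$ at fixed $z^*$.
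\end{proof}

\section{The two-species system with one infinite mass}\label{sec:inf}

\subsection{Dissipation inequalities}

We write $I',J',H'$ for the first variations at $f$, and $U=U(f)$.

\begin{lemma}[Dissipation along $Q$]\label{lem:Q}
We have $\displaystyle\int H'Q\le0$ and $\displaystyle\int I'Q\le-\frac1{24U}\int\frac{Q^2}f$.
\end{lemma}

\begin{proof}
The first bound follows from the conservation of energy and the decay of entropy. Let $F=e^u=f(v)f(w)$, which is even in $z$, and let $D=\iint\nu|z|^{-2}|\Omega^2u|^2F$. By \eqref{eq:dI} with $\alpha_{11}=2$ and by $\Gamma\ge5K$,
\[
\int I'Q\le-8\Big(1-\frac9{20}\Big)D\le-4D .
\]
By \eqref{eq:marginal}, the Cauchy--Schwarz inequality and $\nu|z|^2\le|z|^{2+\gamma}$,
\[
Q(v)^2=16\Big(\int\nu\DS F\,dw\Big)^2\le16\,Uf(v)\int\frac\nu{|z|^2}\frac{(\DS F)^2}F\,dw .
\]
Lemma~\ref{lem:sphere} now gives $\int Q^2/f\le96\,UD$.
\end{proof}

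\begin{lemma}[Dissipation along $L$]\label{lem:L}
With $G=|\Omega\log f|^2f$,
\[
\int H'Lf=-\int\lambda G,\qquad\int I'Lf\le\frac92\int\lambda^{5/3}G,\qquad\int J'Lf\le-2\int\lambda^2G-\frac16\int f(J')^2 .
\]
\end{lemma}

\begin{proof}
The identity is an integration by parts. For the inequalities, use Lemma~\ref{lem:comm} with $X=\Omega_k$ and $\lambda$ in place of $\nu$. The choice $Y=\nabla$ gives the first one, because $|\nabla\sqrt\lambda|^2\le\frac94\lambda^{5/3}$. The choice $Y=\sqrt\lambda\,\Omega$ has $I_Y=J$, $\Delta_Y=L$ and $Y\sqrt\lambda=0$. It gives
\[
\int J'Lf=-2\int\lambda^2|\Omega^2\log f|^2f,\qquad f(J')^2=16\lambda^2(\DS\sqrt f)^2 .
\]
By Lemma~\ref{lem:sphere}, $\int\lambda^2|\Omega^2\log f|^2f$ is at least $2\int\lambda^2G$ and at least $\frac16\int f(J')^2$.
\end{proof}

\subsection{The Lyapunov functional}

From now on $R=4/a^2$.

\begin{proposition}\label{prop:Lambda}
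Along \eqref{eq:inf}, $\ddt\Lambda\le0$ at every time at which $36\,aU\le c$.
\end{proposition}

\begin{proof}
Adding the estimates of Lemmas~\ref{lem:Q} and~\ref{lem:L},
\[
\ddt\Lambda\le-c\int\Big(2a\lambda^2+R\lambda-\frac92\lambda^{5/3}\Big)G-\int\Big(\frac1{24U}\frac{Q^2}f-aJ'Q+\frac{ac}6f(J')^2\Big).
\]
The first integrand is non-negative, since $a\lambda^2+a\lambda^2+R\lambda\ge3\cdot4^{1/3}\lambda^{5/3}$ by the inequality of arithmetic and geometric means. The second is a quadratic form in $Q/\sqrt f$ and $\sqrt fJ'$. It is non-negative when $a^2\le ac/(36U)$.
\end{proof}

\begin{proposition}\label{prop:U}
Suppose that $I+J+H\le B$ at time $t_0$. Then $U$ is bounded on $[t_0,\infty)$ by a constant depending only on $B$, $c$ and $\cM$.
\end{proposition}

\begin{proof}
Split the integral defining $U$ at $|v-w|=\rho\le1$. Since $-1\le2+\gamma<0$, the Cauchy--Schwarz inequality and \eqref{eq:hardy} give
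\[
U\le\frac1\rho+\sup_v\Big(\int_{|v-w|<\rho}f(w)\,dw\Big)^{1/2}\sqrt I .
\]
For $t\ge t_0$ we have $H\le B$, so the densities $f(t)$ are uniformly integrable. Thus for every $\delta>0$ there is $C_\delta=C_\delta(B,\cM)$ with $U\le\delta\sqrt I+C_\delta$.

Choose $\delta$ with $\delta\sqrt{5B}\le c/72$, and then $a\le1$ with $aC_\delta\le c/72$. As long as $a^2\Lambda\le5B$,
\[
aU\le\delta\sqrt{a^2\Lambda}+aC_\delta\le c/36,
\]
so $\Lambda$ does not increase. At time $t_0$ we have $a^2\Lambda\le4B$. By continuity this persists, and $U\le c/(36a)$ for all $t\ge t_0$.
\end{proof}

For regular solutions, these two propositions are the Lyapunov property of Theorem~\ref{thm:main}, uniformly in $\eps$. It remains to let $\eps\to0$.

\section{Well-posedness}\label{sec:wp}

We write both equations as $\partial_tf=\cB(f,f)+cLf$, with $c=0$ for \eqref{eq:multi}, where
\begin{gather*}
\cB(h,g)_i=\nabla\cdot\big(\sA_i[h]\nabla g_i-\sB_i[h]g_i\big),\\
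\sA_i[h]=\sum_j\frac{c_{ij}}{m_i^2}A*h_j,\qquad\sB_i[h]=\sum_j\frac{c_{ij}}{m_im_j}(\nabla\cdot A)*h_j .
\end{gather*}
We drop the index $i$ and sum norms and integrals over the species. The constants $C,\kappa>0$ may depend on the equation, on $\cM$, on the weights, and on bounds for the energy and entropy. Except in the next lemma, they do not depend on $\eps$.

\subsection{Local estimates and uniqueness}

\begin{lemma}\label{lem:reg}
For $\eps>0$, regular initial data have a global regular solution.
\end{lemma}

\begin{proof}
We use Ole\u{\i}nik's theorem \cite[Section 3.2]{SV}. It concerns linear second-order parabolic equations with a non-negative diffusion matrix, whose coefficients are continuous and bounded together with all their $v$-derivatives. For data in $C_b^\infty$ there is a classical solution obeying the maximum principle, and its $v$-derivatives are bounded on $[0,T]$ in terms of those of the data and the coefficients.

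Given probability densities $h\in C([0,T];L^1)$, consider $\partial_tf=\cB(h,f)+cLf$. Since $A\in C_b^\infty$, the equation for $e^{\jv}f$ is of the above type, with bounds independent of $h$. Hence $f$ is a regular probability density, uniformly in $h$. For two inputs $h,\tilde h$, the maximum principle gives
\[
\|f(t)-\tilde f(t)\|_{L^1}\le C\|e^{\jv}(f-\tilde f)(t)\|_{L^\infty}\le C\int_0^t\|h-\tilde h\|_{L^1}\,ds .
\]
So Picard's iteration converges on every $[0,T]$.
\end{proof}

Let $\sigma=\jv^\gamma(\jv^2\,\mathrm{Id}-v\otimes v)\ge\jv^\gamma\,\mathrm{Id}$ and $|\xi|_\sigma^2=\xi\cdot\sigma\xi$. Let $\beta=\beta(f)=1+\|\jv^{3/2}f\|_{L^4}$. Split $\sB=\sB^0+\sB^\infty$ according to whether $|z|\le1$ or $|z|>1$ in the convolution.

\begin{lemma}\label{lem:coef}
If $f$ consists of probability densities, then
\begin{equation}\label{eq:coef}
\sA[f]\ge\kappa\sigma,\qquad|\sA[f]|+|\nabla\sA[f]|+|\sB[f]|\le C\min(\beta,1+\cI),\qquad|\sB[f]|\le C\beta\jv^{\gamma/2}.
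\end{equation}
Let $\phi=\jv^p$ with $p\ge0$. For $\theta=2$, and also for $\theta=\frac12$ if $g>0$,
\begin{equation}\label{eq:energy}
\int\frac{\phi g^{\theta-1}}{\theta-1}\big(\cB(f,g)+cLg\big)\le-\int\phi g^{\theta-2}\big(\kappa|\nabla g|_\sigma^2+c\lambda|\Omega g|^2\big)+C\beta^2\int\phi g^\theta .
\end{equation}
Finally, for $h$ and $g$ of any sign,
\begin{equation}\label{eq:near}
\|\sB^0[h]g\|_{p-\gamma}\le C\|h\|_p\|\jv^{3/2}g\|_{L^4}.
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows the classical argument of \cite{DV}. For $|e|=1$ we have $e\cdot A(z)e=\nu|z\times e|^2$ and $|e|_\sigma^2=\jv^\gamma(1+|v\times e|^2)$. By the energy and entropy bounds there are $\rho,\delta>0$ such that, for all $v$ and $e$, half of the mass of $f_j$ lies in $\{|w|\le\rho,\ |(v-w)\times e|\ge\delta\}$. On this set $\nu\ge\kappa\jv^\gamma$ and $|(v-w)\times e|\ge\max(\delta,|v\times e|-\rho)$.

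Next, $|A|\le C|z|^{2+\gamma}$ and $|\nabla A|\le C|z|^{1+\gamma}$. For $|z|\le1$ both are at most $C|z|^{-2}\in L^{4/3}(B_1)$. This region contributes at most $C\beta\jv^{-3/2}$ by H\"older's inequality, and at most $C\cI$ by \eqref{eq:hardy}. It also gives $\|\jv^{p/2}\sB^0[h]\|_{L^4}\le C\|h\|_p$ by Young's convolution inequality, whence \eqref{eq:near}. For $|z|>1$ both kernels are bounded, and
\begin{equation}\label{eq:far}
|v-w|^{1+\gamma}\le C\jv^{\gamma/2}\langle w\rangle^{3/2}.
\end{equation}
This proves \eqref{eq:coef}.

In \eqref{eq:energy}, integrate by parts. The terms quadratic in $\nabla g$ are $-\phi g^{\theta-2}(\sA\nabla g\cdot\nabla g+c\lambda|\Omega g|^2)$. Since $\Omega\phi=0$ and $|\nabla\phi|\le C\phi$, \eqref{eq:coef} bounds the others by
\[
C\beta\phi\big(|g|^{\theta-1}(\sA\nabla g\cdot\nabla g)^{1/2}+g^\theta\big).
\]
Young's inequality concludes.
\end{proof}

As in \cite{DGGL}, a short-time $L^2$ bound produces a time at which the Fisher information is controlled.

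\begin{lemma}[Local bounds]\label{lem:local}
Let $f$ be a regular solution with $\|f(0)\|_{L^1_{2\ell}}+\|f(0)\|_\ell\le B$. There are $\tau,C>0$, depending on $B$, such that for $T=\tau$,
\begin{equation}\label{eq:bounds}
\sup_{[0,T]}\big(\|f\|_{L^1_{2\ell}}+\|f\|_\ell\big)+\int_0^T\big(\|\nabla f\|_{\ell+\gamma}^2+\beta^2\big)\,dt\le C,
\end{equation}
and $\int_0^\tau(\cI+cJ)\,dt\le C$. If $\cI\le B'$ on $[\tau,T]$, then \eqref{eq:bounds} holds for this $T$, with $C=C(B,B',T)$.
\end{lemma}

\begin{proof}
Let $y=\|f\|_\ell^2$ and $y_1=\|\nabla f\|_{\ell+\gamma}^2$. Since $\ell+\gamma\ge3$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\beta^2\le C\big(1+y^{1/4}(y+y_1)^{3/4}\big).
\end{equation}
So \eqref{eq:energy} with $\theta=2$ and $p=\ell$ yields $y'+\kappa y_1\le C(1+y)^5$. For $\phi=\jv^{2\ell}$, \eqref{eq:coef} yields
\[
\ddt\int\phi f=\int f\big(\sA:\nabla^2\phi+(\nabla\cdot\sA+\sB)\cdot\nabla\phi\big)\le C\min(\beta,1+\cI)\int\phi f .
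\]
These inequalities give \eqref{eq:bounds} up to a time $\tau$. If $\cI\le B'$ afterwards, the last one bounds $\|f\|_{L^1_{2\ell}}$. Then $y\le\|f\|_{L^1_{2\ell}}^{1/2}\|f\|_{L^3}^{3/2}$ is bounded too, because $\|f\|_{L^3}\le C\cI$ by Sobolev's inequality. The bounds on $\int y_1\,dt$ and $\int\beta^2\,dt$ follow.

Now take $\theta=\frac12$ and $p=3$ in \eqref{eq:energy}. Since $\int\jv^3\sqrt f\le C\|f\|_{L^1_{14}}^{1/2}$, integration in time gives $\int_0^\tau\!\int f^{-3/2}|\nabla f|^2\le C$. As $f^{-1}\le1+f^{-3/2}$, we get $\int_0^\tau\cI\,dt\le C$. Finally, $c\int_0^\tau J\,dt\le H(f(0))$ by Lemmas~\ref{lem:Q} and~\ref{lem:L}.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
For $\eps=0$, two strong solutions $f,g$ with the same datum coincide.
\end{lemma}

\begin{proof}
The difference $h=f-g$ solves $\partial_th=\cB(f,h)+cLh+\cB(h,g)$. Let $p=5+\gamma$, so that $7+2\gamma<p<3$. By the Cauchy--Schwarz inequality,
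\[
|\sA[h]|+|\sB^\infty[h]|\le C\|h\|_p\Big(\int|v-w|^{4+2\gamma}\langle w\rangle^{-p}\,dw\Big)^{1/2}\le C\|h\|_p\jv^{1+\gamma/2}.
\]
Together with \eqref{eq:near}, this gives
\[
\|\sA[h]\nabla g-\sB[h]g\|_{p-\gamma}\le Cq\|h\|_p,\qquad q=\|\nabla g\|_{7+\gamma}+\|g\|_7+\beta(g).
\]
Test the equation with $\jv^ph$. The term $\cB(h,g)$ contributes at most $Cq\|h\|_p(\|\nabla h\|_{p+\gamma}+\|h\|_p)$. By \eqref{eq:energy},
\[
\ddt\|h\|_p^2\le C\big(\beta(f)^2+q^2\big)\|h\|_p^2 .
\]
The coefficient is integrable in time by \eqref{eq:GN}, so $h=0$.

To justify the test, note that $h$, $\nabla h$ and the fluxes in $\cB$ lie in $L^2(0,T;L^2_p)$. Insert a radial cut-off vanishing near $v=0$. The term $L$ then has bounded coefficients and keeps its sign, so it can be discarded. The cut-off is removed by Hardy's inequality.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:main}]
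Choose regular densities $f^{\circ,\eps}\to f^\circ$ in $L^1_{2\ell}\cap L^2_\ell$. If $I(f^\circ)<\infty$, we also require
\begin{equation}\label{eq:prepared}
\limsup_{\eps\to0}I(f^{\circ,\eps})\le I(f^\circ),\qquad\limsup_{\eps\to0}J_\eps(f^{\circ,\eps})\le J(f^\circ).
\end{equation}
To achieve this, normalize $g^2+\delta e^{-\jv}$, where $\delta$ is small and $g\in C_c^\infty$ is a truncated mollification of $\sqrt{f^\circ}$. Indeed, $I$ and $J_\eps$ are subadditive, $J_\eps\le J$, and for fixed $\eps$ both $I$ and $J_\eps$ are continuous in $\sqrt f\in H^1$. Let $f^\eps$ be the solutions given by Lemma~\ref{lem:reg}.

\medskip\noindent\textbf{Step 1: uniform bounds.}
By Lemma~\ref{lem:local}, each interval $(0,t)$ with $t\le\tau$ contains a time at which $\cI+cJ_\eps\le C/t$. We claim that
\begin{equation}\label{eq:Ibound}
(\cI+cJ_\eps)(f^\eps(t))\le C/\min(t,\tau)\qquad\text{for all }t>0 .
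\end{equation}
For finite masses this follows from Proposition~\ref{prop:finite}. For \eqref{eq:inf}, Proposition~\ref{prop:U} bounds $U$ on $[\tau,\infty)$, while on $[0,\tau]$ we have $U\le1+C\|f^\eps\|_{L^2}\le C$. So $U$ is bounded for all times in terms of the norm of the datum in $L^1_{2\ell}\cap L^2_\ell$. By Proposition~\ref{prop:Lambda}, $\Lambda_\eps$ is non-increasing for small $a$, and \eqref{eq:Ibound} follows. In both cases \eqref{eq:bounds} therefore holds for every $T$, uniformly in $\eps$.

\medskip\noindent\textbf{Step 2: the limit.}
The fluxes are bounded in $L^2(0,T;L^1_{\rm loc})$. By the Aubin--Lions and Arzel\`a--Ascoli theorems and the weights in \eqref{eq:bounds}, a subsequence converges to some $f$ strongly in $L^2(0,T;L^1\cap L^2)$, and weakly in $L^1\cap L^2$ at every time. The kernels $A$ and $\nabla\cdot A$ converge in $L^1(B_1)$ and uniformly outside $B_1$. Hence all coefficients, including those of $L$, converge in $L^2(0,T;L^2_{\rm loc})$, while $\nabla f^\eps$ converges weakly. So $f$ is a global strong solution, and it is unique by Lemma~\ref{lem:unique}.

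For $t>0$, \eqref{eq:Ibound} shows that $\sqrt{f^\eps(t)}\rightharpoonup\sqrt{f(t)}$ in $H^1$. Thus $I$, $H$ and each fixed $J_{\eps'}$ are lower semicontinuous along the sequence. Since $J_\eps\uparrow J$, also $J(f(t))\le\liminf J_\eps(f^\eps(t))$. In particular, $f$ inherits \eqref{eq:bounds} and \eqref{eq:Ibound}, and $H(f(t))\le H(f^\circ)$.

\medskip\noindent\textbf{Step 3: monotonicity.}
Let $0\le s<t$, with $\cI(f(s))$, respectively $\Lambda(f(s))$, finite. Repeat the construction with the datum $f(s)$ and approximations satisfying \eqref{eq:prepared}. By uniqueness, the resulting solutions $g^\eps$ converge to $f(s+\cdot)$.

For \eqref{eq:inf}, there is $U_*$ independent of $s$ such that $U(g^\eps)\le U_*$ at all times, for small $\eps$. For $s\le\tau$ this follows from Step~1, because $f(s)$ is bounded in $L^1_{2\ell}\cap L^2_\ell$. For $s\ge\tau$ it follows from Proposition~\ref{prop:U}, because $I+J+H$ is bounded at $f(s)$. For every $a\le c/(36U_*)$, Proposition~\ref{prop:Lambda} then gives
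\[
\Lambda(f(t))\le\liminf_{\eps\to0}\Lambda_\eps(g^\eps(t-s))\le\limsup_{\eps\to0}\Lambda_\eps(g^\eps(0))\le\Lambda(f(s)).
\]
For finite masses the same chain holds for $\cI$, by Proposition~\ref{prop:finite}. Smoothness is proved in Appendix~\ref{app:smooth}.
\end{proof}

\appendix

\section{Spherical calculus}\label{app:sphere}

Passing to $\sqrt F$ in order to use the spectral gap is an idea from \cite{GS,Ji}. We do not aim at Ji's better constant for even functions.

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Let $g=\sqrt F$, $\xi=\Omega u$ and $M=\Omega^2u$, and set $P=\int(\DS g)^2$ and $W=\int|\xi|^4F$. Since $\DS$ commutes with $\Omega$, we also have $P=\int|\Omega^2g|^2$. As $\Omega^2g=\frac g2(M+\frac12\xi\otimes\xi)$,
\begin{align*}
12P&=\int\Big(2\big|M+\tfrac12\xi\otimes\xi\big|^2+\big(\DS u+\tfrac12|\xi|^2\big)^2\Big)F\\
&=\int\big(2|M|^2+(\DS u)^2\big)F+\int\big(2\xi\cdot M\xi+|\xi|^2\DS u+|\xi|^4\big)F-\tfrac14W .
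\end{align*}
The second integral is $\sum_k\int\Omega_k(F|\xi|^2\xi_k)=0$.

At the pole $e_3$ we have $\xi_3=M_{33}=0$, $M_{13}=\xi_2$ and $M_{23}=-\xi_1$. Hence
\[
|M|^2\ge M_{11}^2+M_{22}^2+|\xi|^2\ge\tfrac12(\DS u)^2+|\xi|^2
\]
there, and the inequality between the outer terms holds everywhere by rotation invariance. Therefore $12P+\frac14W\le4\Gamma-2K$, that is,
\begin{equation}\label{eq:master}
\Gamma\ge3P+\tfrac1{16}W+\tfrac12K .
\end{equation}
The first non-zero eigenvalue of $-\DS$ is $2$, and it is $6$ on even functions. Since $\int|\Omega g|^2=K/4$, we get $P\ge K/2$, and $P\ge3K/2$ in the even case. So \eqref{eq:master} gives $\Gamma\ge2K$ and $\Gamma\ge5K$ respectively, as well as $16P\le\frac{16}3\Gamma$. Finally, $\DS F/g=2\DS g+\frac12g|\xi|^2$, so
\[
\int\frac{(\DS F)^2}F\le\Big(2\sqrt P+\tfrac12\sqrt W\Big)^2\le\Big(\tfrac43+4\Big)\Big(3P+\tfrac1{16}W\Big)\le\tfrac{16}3\Gamma .\qedhere
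\]
\end{proof}

\section{Smoothness}\label{app:smooth}

Let $f$ be the solution from Section~\ref{sec:wp}. Its coefficients are non-local and it may have only finitely many moments, so we first prove smoothness in time, by Angenent's scaling argument \cite{An}.

\medskip\noindent\textbf{Step 1: smoothness in time.}
With $\eps=0$, let $V\subset L^2_8\subset V'$ be defined by the norm
\[
\|g\|_V^2=\|g\|_8^2+\int\jv^8\big(|\nabla g|_\sigma^2+c\lambda|\Omega g|^2\big).
\]
Radial cut-offs show that test functions are dense in $V$. Fix $0<t_1<T$. By \eqref{eq:bounds}, $f^\eps$ is bounded in $H^1$ at some time in $(0,t_1)$. It is then bounded in $L^2_8$ at that time, since $\|g\|_8^2\le\|g\|_{L^1_{10}}^{4/5}\|g\|_{L^6}^{6/5}$. Using \eqref{eq:energy} with $\theta=2$, $p=8$ and passing to the limit, we get $f\in L^\infty(t_1,T;L^2_8)\cap L^2(t_1,T;V)$. We move the origin of time to $t_1$.

For $h$ of any sign and $|e|=1$ we have $|e\cdot\sA[h]e|\le C\|h\|_8|e|_\sigma^2$. Indeed, if $|v|\ge1$ and $|w|\le|v|/2$, then $e\cdot A(v-w)e\le C\langle w\rangle^2|e|_\sigma^2$, and $L^2_8\subset L^1_2$. The remaining region contributes at most $C\|h\|_8\jv^{\gamma-1/2}$ by the Cauchy--Schwarz inequality. With \eqref{eq:near} and \eqref{eq:far}, it follows that
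\begin{equation}\label{eq:bilinear}
\|\cB(h,g)\|_{V'}\le C\|h\|_8\|g\|_V .
\end{equation}
Hence $f$ belongs to $\mathcal W=L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2_8)$ for every $T$, and
\[
\Phi(\mu,g)=\big(\partial_tg-\mu\cB(g,g)-\mu cLg,\ g(0)-f(0)\big)
\]
is a smooth map from $\R\times\mathcal W$ to $L^2(0,T;V')\times L^2_8$. Its derivative in $g$ at $(1,f)$ is $h\mapsto(\partial_th-\mathcal Lh,h(0))$, where $\mathcal Lh=\cB(f,h)+\cB(h,f)+cLh$. By \eqref{eq:energy} and \eqref{eq:bilinear},
\[
\langle\mathcal Lh,h\rangle\le-\kappa\|h\|_V^2+C\big(\beta^2+\|f\|_V^2\big)\|h\|_8^2,
\]
with a coefficient that is integrable in time. If $-\mathcal L$ is replaced by the Riesz map $V\to V'$, the derivative is an isomorphism by Lions' theorem \cite[Chapter 3]{LM}. Gronwall's lemma and \eqref{eq:bilinear} give a uniform a priori bound in $\mathcal W$ along the segment joining the two operators. By the method of continuity, the derivative itself is an isomorphism.

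The curve $\mu\mapsto f(\mu\,\cdot)$ is continuous in $\mathcal W$ and solves $\Phi=0$. By the implicit function theorem it is smooth near $\mu=1$. Since $t_1$ was arbitrary, $f\in C^\infty((0,\infty);L^2_8)$.

\medskip\noindent\textbf{Step 2: interior regularity.}
We work locally in $t>0$, and away from $v=0$ if $c>0$. We use two facts from \cite[Chapter III]{LSU}. A weak solution of a uniformly parabolic divergence-form equation with bounded coefficients is locally H\"older continuous. If, moreover, the coefficients of its non-divergence form lie in the parabolic H\"older space $C^s_{\rm loc}$, $s\notin\mathbb N$, then the solution lies in $C^{s+2}_{\rm loc}$.

The first fact applies to $f$ by \eqref{eq:coef} and \eqref{eq:Ibound}. The non-divergence coefficients of $\cB$ are convolutions of the $f_j$ with $A$, $\nabla\cdot A$ and $\nabla\cdot(\nabla\cdot A)$. These kernels are locally finite measures, and away from the origin they are smooth with bounded derivatives. Split them smoothly at a small radius. The outer parts of the convolutions are smooth in $(t,v)$ by Step~1, and the inner parts have the local H\"older regularity of $f$. So $f\in C^s_{\rm loc}$ implies $f\in C^{s+2}_{\rm loc}$, and $f$ is smooth. \qed

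\end{document}
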